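\documentclass[english,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Intrinsic spin and geodesically complete collapse in space-times without Killing vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The collapse of a fluid with intrinsic spin is studied in the Einstein-Cartan theory.
Exact solutions are constructed which contain closed trapped surfaces and have no Killing
vectors, even locally, and which nevertheless bounce, have bounded curvature and are
geodesically complete. The source can be ordinary dust with aligned spins, or polarized
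effective dust, and no cosmological constant is needed. The shear and the spin density can
be arbitrarily inhomogeneous. These solutions belong to a larger class in which, for a wide
range of equations of state, a necessary and sufficient condition for singularity avoidance
is proved. For partially polarized matter, the class also contains complete space-times on
the three-torus which depend on a free function of two variables. The Friedmann and
Bianchi $I$ models are recovered as special cases.
\end{abstract}
\maketitle

\section{Introduction}

In General Relativity (GR), a globally hyperbolic space-time with a non-compact Cauchy
surface and a closed trapped surface is geodesically incomplete whenever the null energy
condition holds \cite{Penrose}. The strength of this theorem is that it assumes no
symmetry. It is therefore natural to ask whether a mechanism that removes the singularity
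from a symmetric model can still do so when the symmetry is absent.

The Einstein-Cartan theory (ECT), in which intrinsic spin is the source of torsion,
provides one such mechanism \cite{Hehl2,Trautman06}. Kopczy\'nski \cite{Kop} and Trautman
\cite{Trautman} found that dust with aligned spins can bounce. In Bianchi $I$ models this
happens only if the spin exceeds the shear \cite{Kop,Stewart}, and Tafel extended the
analysis to other Bianchi types \cite{Tafel}. Later work has dealt with homogeneous
Weyssenhoff cosmologies \cite{BHL2} and with spherical collapse \cite{Hashemi,Poplawski}.
In the opposite direction, singularity theorems hold in ECT under conditions on an effective
energy-momentum tensor \cite{Hehl1}, and have been extended to more general torsion
\cite{LuzMena}. All the non-singular spin-fluid solutions known to us have a continuous
group of isometries. The same is true of the non-singular inhomogeneous solution of GR found
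by Senovilla \cite{Senovilla}.

The work closest to ours is that of Luz, Mena and Ziaie \cite{LMZ}. They considered Szekeres
metrics, which generically have no Killing vectors, and fermions with random spins whose
pressure cancels the spin correction (\emph{effective dust}). Their main theorem says that no
curvature singularity forms if the effective density is initially positive. The reason is
that the true density would become complex first, so that the offending solutions are
discarded as unphysical. The theorem does not continue a collapsing solution to all times,
and the bounces exhibited in \cite{LMZ} have a negative mass function. The conditions under
which spin prevents singularities for other equations of state were left there as an open
problem.

In this paper we obtain singularity avoidance without Killing vectors in the stronger sense
of geodesic completeness with bounded curvature. We do so by allowing the spins a non-zero
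mean. Our main solution, Theorem~\ref{thm:hyp}, is
\[
ds^{2}=-dt^{2}+a(t)^{2}\left[dz^{2}+\cosh^{2}\!z\;h_{\phi(t)}\right],
\]
where $h_{\phi}$ is a loop of hyperbolic metrics on a closed surface. It solves the
Einstein-Cartan equations for ordinary spinning dust, with no averaging. It satisfies the
geometric hypotheses of Penrose's theorem, has no local Killing vectors, and is complete
however large its shear may be. More generally, Theorem~\ref{thm:main} gives a necessary and
sufficient condition for completeness in a class of inhomogeneous space-times, for a wide
range of equations of state. Theorem~\ref{thm:flat} gives examples with compact slices.

The loop $h_{\phi}$ is the \emph{landslide flow} of Bonsante, Mondello and Schlenker
\cite{BMS}, which rests on a theorem of Labourie and Schoen \cite{Labourie,Schoen}. Our flat
examples resemble the separable Lagrangian solutions of the Euler equations
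\cite{Yakubovich,Saleva}. We are not aware of an earlier use of either construction in ECT.

The article is arranged in the following way. Sec.~\ref{sec:spin} sets up the matter model.
Sec.~\ref{sec:evolution} reduces the field equations, proves the completeness criterion and
constructs the two families of solutions. Sec.~\ref{sec:special} treats explicit cases, and
Sec.~\ref{sec:conclusion} contains our conclusions. A lemma on Killing vectors is proved in
Appendix~\ref{app:killing}.

We set $G=c=1$ and take the signature $(-+++)$. Greek indices run from $0$ to $3$ and
lower-case latin indices from $1$ to $3$. Repeated indices are summed and, unless stated
otherwise, refer to orthonormal frames.

\section{Spin as a source of gravity\label{sec:spin}}

\subsection{Summary of the Einstein-Cartan theory}

The variables of ECT are an orthonormal coframe $e^{\alpha}$, with dual frame $e_{\alpha}$,
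and a metric connection $\omega^{\alpha}{}_{\beta}$. The torsion, the curvature and the Ricci
tensor are
\begin{equation}
T^{\alpha}=de^{\alpha}+\omega^{\alpha}{}_{\beta}\wedge e^{\beta},\qquad
\mathcal{R}^{\alpha}{}_{\beta}=d\omega^{\alpha}{}_{\beta}
+\omega^{\alpha}{}_{\gamma}\wedge\omega^{\gamma}{}_{\beta},\qquad
R_{\beta\delta}=\mathcal{R}^{\alpha}{}_{\beta}(e_{\alpha},e_{\delta}).
\end{equation}
The field equations relate the Einstein tensor of $\omega$ to the canonical energy-momentum
tensor, and the torsion to the spin \cite{Hehl2,Trautman06}. There are two kinds of
distinguished curves, the \emph{geodesics} of the metric and the \emph{autoparallels} of
$\omega$. We shall prove completeness for both.

\subsection{The Weyssenhoff fluid}

A Weyssenhoff fluid \cite{Weyssenhoff,OK} has a 4-velocity $u$, an energy density $\rho$, a
pressure $p$ and an antisymmetric spin density $\tau_{\alpha\beta}$, with
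$\tau_{\alpha\beta}u^{\beta}=0$. Its canonical energy-momentum tensor differs from that of a
perfect fluid by a term proportional to the acceleration. For geodesic flow, the only case
we need, the field equations are therefore
\begin{align}
T^{\alpha}&=-4\pi\,u^{\alpha}\,\tau_{\beta\gamma}\,e^{\beta}\wedge e^{\gamma},\label{eq:cartan}\\
R_{\alpha\beta}&=8\pi(\mu+P)\,u_{\alpha}u_{\beta}
+\left[4\pi(\mu-P)+\Lambda\right]g_{\alpha\beta},\label{eq:einstein}
\end{align}
with $\mu=\rho$ and $P=p$. Here $\Lambda\geq0$ is the cosmological constant, which may vanish.

We also allow the spins to have a randomly oriented part, of mean square density $s^{2}$.
When the torsion is eliminated, the field equations become those of GR with $\rho$ and $p$
both lowered by $\pi\tau_{\alpha\beta}\tau^{\alpha\beta}$, plus terms linear in $\tau$
(see \cite{OK} and Eqs.~(23)--(25) of \cite{BHL1}). The usual averaging \cite{Gasperini,LMZ}
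thus leaves Eqs.~\eqref{eq:cartan} and \eqref{eq:einstein} in force, with $\tau$ now the
\emph{mean} spin density and
\begin{equation}
\mu=\rho-2\pi s^{2},\qquad P=p-2\pi s^{2}.\label{eq:muP}
\end{equation}
We take Eqs.~\eqref{eq:cartan}--\eqref{eq:muP} as our model and write
$\bar{s}^{2}=\frac{1}{2}\tau_{\alpha\beta}\tau^{\alpha\beta}$. The case $s=0$ is the exact
Weyssenhoff theory, while $\bar{s}=0$ is the unpolarized fluid of \cite{LMZ}.

\subsection{The equation of state and effective dust}

Let $n>0$ be the conserved particle density, so that $p=n\,d\rho/dn-\rho$.

\begin{assumption}\label{ass:eos}
There are constants $\alpha,\beta\geq0$ and $0\leq w<1$ such that
\begin{equation}
2\pi s^{2}=\alpha n^{2},\qquad \rho=\rho_{*}(n)+\beta n^{2},
\end{equation}
where $\rho_{*}>0$ is smooth and $p_{*}=n\,d\rho_{*}/dn-\rho_{*}$ satisfies
$0\leq p_{*}\leq w\rho_{*}$.
\end{assumption}

The fluid then obeys the dominant energy condition $0\leq p\leq\rho$, and
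\begin{equation}
\mu=\rho_{*}-(\alpha-\beta)n^{2},\qquad \mu-P=\rho_{*}-p_{*}>0.
\end{equation}
We call the fluid \emph{massive} if, in addition, $\rho_{*}$ is real-analytic and
$\rho_{*}/n\to m>0$ as $n\to0$. Dust and the degenerate gas of massive fermions are massive,
whereas radiation satisfies only Assumption~\ref{ass:eos}. Effective dust, $P=0$, is the
massive fluid with $\rho_{*}=mn$ and $\beta=\alpha$. In \cite{LMZ} the particle density is
identified with $\rho/m$ instead, but both conventions give $P=0$ and a density $\mu$
inversely proportional to the comoving volume.

It is worth seeing why the setting of \cite{LMZ} has to be enlarged. Suppose that
$\bar{s}=P=\Lambda=0$ and that the flow is irrotational, the metric being otherwise
arbitrary. We then have dust in GR. If $\mu>0$ and the expansion is $\theta_{0}<0$ at some
event, the Raychaudhuri equation gives $\dot{\theta}\leq-\theta^{2}/3$, and the flow line
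through that event ends within a proper time $3/|\theta_{0}|$. An upper bound on $\mu$ only
makes it end sooner. Hence no such collapse is geodesically complete.

\section{Effects of spin on the collapse\label{sec:evolution}}

\subsection{Geodesic and irrotational flow}

Let $e^{i}(t)$ be a family of coframes on a 3-manifold $S$, and put
\begin{equation}
ds^{2}=-dt^{2}+g_{t},\qquad g_{t}=e^{i}\otimes e^{i},\qquad e^{0}=dt,\qquad u=\partial_{t}.
\label{eq:metric}
\end{equation}
The Szekeres metrics have this form. Let $\varpi^{i}{}_{j}$, $D$, $F^{i}{}_{j}$ and
${}^{3}\!R_{ij}$ be the Levi-Civita connection forms, covariant derivative, curvature forms and
Ricci tensor of $g_{t}$. We define a matrix $B$, not necessarily symmetric, and a connection by
\begin{equation}
\dot{e}^{i}=B_{ij}e^{j},\qquad \omega^{i}{}_{0}=\omega^{0}{}_{i}=\dot{e}^{i},\qquad
\omega^{i}{}_{j}=\varpi^{i}{}_{j},\label{eq:connection}
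\end{equation}
where a dot denotes $\partial_{t}$. Local coframes related by time-independent rotations give
the same connection. The flow lines are both geodesics and autoparallels, and the frame is
$\omega$-parallel along them. The second fundamental form of the slices is $K_{ij}=B_{(ij)}$.
Its trace is the expansion $\theta$ and its trace-free part is the shear $\sigma_{ij}$.

The next lemma is a frame version of the equations for irrotational, non-accelerating flow
discussed in \cite{BHL1}.

\begin{lem}\label{lem:reduction}
The fields \eqref{eq:metric} and \eqref{eq:connection} solve Eqs.~\eqref{eq:cartan} and
\eqref{eq:einstein} if and only if $4\pi\tau_{ij}=B_{[ij]}$ and
\begin{align}
\dot{B}_{ij}+\theta B_{ij}+{}^{3}\!R_{ij}&=\left[4\pi(\mu-P)+\Lambda\right]\delta_{ij},\label{eq:evol}\\
\theta^{2}-\tr B^{2}+{}^{3}\!R&=16\pi\mu+2\Lambda,\label{eq:ham}\\
D_{i}B_{ij}-D_{j}\theta&=0.\label{eq:mom}
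\end{align}
Moreover, for any family of coframes,
\begin{equation}
D_{i}B_{ij}-D_{j}\theta=-\dot{\varpi}^{i}{}_{j}(e_{i}).\label{eq:identity}
\end{equation}
\end{lem}

\begin{proof}
Since $De^{i}=0$, the torsion is
\[
T^{i}=dt\wedge\dot{e}^{i}+\dot{e}^{i}\wedge dt+De^{i}=0,\qquad
T^{0}=\dot{e}^{i}\wedge e^{i}=-B_{[ij]}\,e^{i}\wedge e^{j}.
\]
So Eq.~\eqref{eq:cartan} is equivalent to $4\pi\tau_{ij}=B_{[ij]}$. The curvature is
\begin{equation}
\mathcal{R}^{i}{}_{0}=\mathcal{R}^{0}{}_{i}=dt\wedge\ddot{e}^{i}+D\dot{e}^{i},\qquad
\mathcal{R}^{i}{}_{j}=dt\wedge\dot{\varpi}^{i}{}_{j}+F^{i}{}_{j}+\dot{e}^{i}\wedge\dot{e}^{j}.
\label{eq:curvature}
\end{equation}
Using $\ddot{e}^{i}=(\dot{B}+B^{2})_{ij}e^{j}$ and contracting, we get
\begin{align*}
R_{00}&=-\dot{\theta}-\tr B^{2},&
R_{ij}&=\dot{B}_{ij}+\theta B_{ij}+{}^{3}\!R_{ij},\\
R_{0j}&=D_{i}B_{ij}-D_{j}\theta,&
R_{j0}&=-\dot{\varpi}^{i}{}_{j}(e_{i}).
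\end{align*}
The time derivative of $De^{i}=0$ is
\begin{equation}
D\dot{e}^{i}+\dot{\varpi}^{i}{}_{l}\wedge e^{l}=0.\label{eq:variation}
\end{equation}
Evaluating it on $(e_{i},e_{j})$ and summing over $i$ gives Eq.~\eqref{eq:identity}, that is,
$R_{0j}=R_{j0}$. The spatial and mixed components of Eq.~\eqref{eq:einstein} are thus
Eqs.~\eqref{eq:evol} and \eqref{eq:mom}. The remaining component can be replaced by the
equation for $R_{00}+R_{ii}$, which is Eq.~\eqref{eq:ham}.
\end{proof}

Splitting $B$ into its symmetric and antisymmetric parts, we find
\begin{equation}
\tr B^{2}=\tfrac{1}{3}\theta^{2}+\sigma_{ij}\sigma_{ij}-32\pi^{2}\bar{s}^{2}.\label{eq:trB2}
\end{equation}
Shear and spin enter Eq.~\eqref{eq:ham} only through this difference. Our strategy is to keep
the difference uniform in space while each of the two terms varies.

\subsection{Regularity conditions and a criterion for singularity avoidance}

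Let $\gamma$ be a complete Riemannian metric on $S$ and $A$ a field of endomorphisms of $TS$.
For $\chi\in\mathbb{R}$ define
$\gamma_{\chi}=\gamma(e^{\chi A}\,\cdot\,,e^{\chi A}\,\cdot\,)$.

\begin{assumption}\label{ass:data}\leavevmode
\begin{enumerate}
\item $A$ is bounded, $\tr A=0$, and $\tr A^{2}$ is constant on $S$.
\item Every $\gamma_{\chi}$ has constant sectional curvature $k$, where $k=0$ or $k=-1$ is fixed.
\item $D_{i}A^{i}{}_{j}=0$ for the Levi-Civita connection of every $\gamma_{\chi}$.
\end{enumerate}
\end{assumption}

Given a local $\gamma$-orthonormal coframe $\vartheta^{i}$ and a constant $n_{0}>0$, we set
\begin{equation}
e^{i}=a(t)\,\vartheta^{i}\circ e^{\chi(t)A},\qquad V=a^{3},\qquad \dot{\chi}=\frac{1}{V},
\qquad n=\frac{n_{0}}{V},\label{eq:ansatz}
\end{equation}
so that $ds^{2}=-dt^{2}+a^{2}\gamma_{\chi(t)}$. As $A$ commutes with $e^{\chi A}$, its matrix
$A_{ij}$ in the frame $e_{i}$ does not depend on time, and
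\begin{equation}
B_{ij}=\frac{\dot{a}}{a}\,\delta_{ij}+\frac{A_{ij}}{V},\qquad \theta=\frac{\dot{V}}{V},\qquad
4\pi\tau_{ij}=\frac{A_{[ij]}}{V}.\label{eq:B}
\end{equation}
Particle number and spin are therefore conserved along the flow. We also introduce
\begin{align}
Q&=24\pi(\alpha-\beta)n_{0}^{2}-\tfrac{3}{2}\tr A^{2},\label{eq:Q}\\
U(V)&=24\pi V^{2}\rho_{*}(n_{0}/V)+3\Lambda V^{2}-9kV^{4/3}-Q.\label{eq:U}
\end{align}
By Eq.~\eqref{eq:trB2}, the condition $Q>0$ is equivalent to
\begin{equation}
32\pi^{2}\left(\bar{s}^{2}+s^{2}\right)>\sigma_{ij}\sigma_{ij}+16\pi\beta n^{2},\label{eq:criterion}
\end{equation}
and this inequality holds either at every event or at none.

\begin{thm}\label{thm:main}
Under Assumptions~\ref{ass:eos} and \ref{ass:data}, the fields \eqref{eq:ansatz} solve the
Einstein-Cartan equations if and only if
\begin{equation}
\dot{V}^{2}=U(V),\qquad \ddot{V}=\tfrac{1}{2}U'(V).\label{eq:friedmann}
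\end{equation}
Consider a maximal solution which is initially contracting.
\begin{enumerate}
\item If \eqref{eq:criterion} holds, the solution exists for all $t\in\mathbb{R}$ and bounces
exactly once. The space-time is globally hyperbolic, and all its geodesics and autoparallels,
of any causal character, are complete. If the covariant derivative of $A$ is bounded on
$(S,\gamma)$, the curvature tensors of $\omega$ and of the metric are uniformly bounded in the
frame $e_{\alpha}$.
\item If \eqref{eq:criterion} fails, every flow line ends after a finite proper time, at which
$\rho$ and $R_{\alpha\beta}R^{\alpha\beta}$ diverge.
\end{enumerate}
\end{thm}

\begin{proof}
The proof has four steps.

1. \emph{Field equations.} Eq.~\eqref{eq:mom} holds by the third item of
Assumption~\ref{ass:data}. From Eq.~\eqref{eq:B},
\[
\dot{B}_{ij}+\theta B_{ij}=\frac{\ddot{V}}{3V}\,\delta_{ij},\qquad
\tr B^{2}=\frac{\theta^{2}}{3}+\frac{\tr A^{2}}{V^{2}},
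\]
while ${}^{3}\!R_{ij}=2kV^{-2/3}\delta_{ij}$. Hence Eq.~\eqref{eq:ham} reads $\dot{V}^{2}=U$.
Since
\begin{equation}
U'(V)=24\pi V(\rho_{*}-p_{*})+6\Lambda V-12kV^{1/3}>0,\label{eq:Uprime}
\end{equation}
Eq.~\eqref{eq:evol} reads $\ddot{V}=U'/2$. The second equation in \eqref{eq:friedmann}
preserves the first.

2. \emph{The scale factor.} By Assumption~\ref{ass:eos}, $\rho_{*}/n$ is non-decreasing and
$\rho_{*}/n^{1+w}$ is non-increasing in $n$. So, for some constants $c,C>0$,
\begin{equation}
cV\leq V^{2}\rho_{*}\leq CV^{1-w}\quad(V\leq1),\qquad
cV^{1-w}\leq V^{2}\rho_{*}\leq CV\quad(V\geq1).\label{eq:bounds}
\end{equation}
Thus $U$ increases strictly from $-Q$ at $V=0$ to $+\infty$.

If $Q\leq0$, then $U>0$ everywhere and $U\geq24\pi cV$ for $V\leq1$. A contracting solution
therefore reaches $V=0$ in finite time. There $\rho\geq\rho_{*}\to\infty$ and, by
Eq.~\eqref{eq:einstein},
\[
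R_{\alpha\beta}R^{\alpha\beta}\geq3\left[4\pi(1-w)\rho_{*}\right]^{2}\to\infty.
\]
This proves the second statement.

If $Q>0$, then $U$ has a single zero $V_{0}>0$, which is simple, so $V$ reaches $V_{0}$ in finite
time. We choose that time as $t=0$ and put $\chi(0)=0$, which merely replaces $\gamma$ by one of
the $\gamma_{\chi}$. Then $V$ is even in $t$ and increasing in $|t|$. The functions $U/V^{2}$
and $U'/V$ are bounded for $V\geq V_{0}$, so the solution is global and $\theta$,
$\dot{\theta}$ are bounded. By \eqref{eq:bounds},
\begin{equation}
|\chi(t)|<\chi_{\infty}=\int_{V_{0}}^{\infty}\frac{dV}{V\sqrt{U(V)}}<\infty.\label{eq:chiinf}
\end{equation}
As $A$ is bounded, all the metrics $\gamma_{\chi(t)}$ are uniformly equivalent to $\gamma$.
Causal curves then have bounded $\gamma$-speed with respect to $t$, and every slice is a
Cauchy surface.

3. \emph{Completeness.} Let $Eu+v^{i}e_{i}$ be the tangent to a geodesic or an autoparallel with
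affine parameter $\lambda$, and let $v^{2}=v^{i}v^{i}$. For both connections $v^{2}-E^{2}$ is
constant and
\[
\frac{dE}{d\lambda}=-B_{ij}v^{i}v^{j},
\]
because the covariant derivatives of $u$ are $K$ and $B$, which have the same symmetric part.
If $v$ vanishes somewhere, the curve is a flow line and is complete. Otherwise, using
$v\,dv=E\,dE$ and $dt=E\,d\lambda$,
\begin{equation}
\frac{d}{d\lambda}\ln(av)=-\frac{A_{ij}v^{i}v^{j}}{v^{2}}\,\frac{d\chi}{d\lambda}.
\end{equation}
On an interval where $E\neq0$ the function $\chi$ is monotonic, so $av$ changes by a factor of at
most $\exp(2\chi_{\infty}\sup|A|)$. The energy $E$ can vanish only on a spacelike curve, and $v$
takes the same value at all its zeros. Consequently, for $\lambda\geq0$,
\begin{equation}
v(\lambda)\leq C\,\frac{a_{\max}(\lambda)}{a(t(\lambda))},\label{eq:vbound}
\end{equation}
where $C$ depends only on the curve and $a_{\max}(\lambda)$ is the largest value of $a$ met on
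$[0,\lambda]$.

Whenever $|t|$ equals its running maximum we have $a=a_{\max}$, so $v$ and $|dt/d\lambda|=|E|$
are bounded there by a constant. Hence $|t|$ grows at most linearly in $\lambda$. By
\eqref{eq:vbound}, $v$ and $E$ are then bounded on bounded intervals of $\lambda$. Since $\gamma$
is complete, the tangent vector stays in a compact set on such an interval, and the curve can be
continued. The same holds for $\lambda\leq0$.

4. \emph{Curvature.} The components of $B$, $\dot{B}$ and $F$ are bounded. If $A$ has a bounded
derivative for $\gamma$, it has one for $\gamma_{\chi}$, uniformly in
$|\chi|\leq\chi_{\infty}$, and so $DB$ is bounded. Eq.~\eqref{eq:variation} determines
$\dot{\varpi}$ linearly in terms of $DB$. Every term in Eq.~\eqref{eq:curvature} is therefore
bounded. So is the curvature of the metric, which the $3+1$ decomposition expresses through $F$,
$B$, $\dot{K}$ and $DK$.
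\end{proof}

\begin{rem}
For spatially homogeneous data, \eqref{eq:criterion} is the classical condition that spin should
exceed shear \cite{Kop,Stewart,Tafel}. Here $\bar{s}$ and $\sigma_{ij}$ may depend on position.
So may the effective energy density, defined by the Einstein tensor of the metric. By the Gauss
equation and Eqs.~\eqref{eq:ham} and \eqref{eq:trB2}, it equals
\begin{equation}
\rho_{\mathrm{eff}}=\rho-2\pi\left(s^{2}+\bar{s}^{2}\right).
\end{equation}
For a massive fluid $\rho\geq mn_{0}/V$, while the spin terms are $O(V^{-2})$. Hence
$\rho_{\mathrm{eff}}>0$ at early times, which is the sign condition assumed in \cite{LMZ}.
\end{rem}

To exclude symmetries we shall use the following fact, proved in Appendix~\ref{app:killing}.

\begin{lem}\label{lem:killing}
In the first case of Theorem~\ref{thm:main}, suppose that the fluid is massive. Then a Killing
vector of the metric, defined on any open set, is locally a time-independent vector field on $S$
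which preserves $\gamma_{\chi}$ for every $\chi\in\mathbb{R}$.
\end{lem}

It remains to find inhomogeneous data satisfying Assumption~\ref{ass:data}. We consider the two
values of $k$ in turn.

\subsection{Space-times with hyperbolic slices}

Let $\Sigma$ be a closed oriented surface of genus at least two, and let $h$, $h^{\star}$ be
metrics of curvature $-1$ on $\Sigma$. Labourie \cite{Labourie} and Schoen \cite{Schoen} proved
that there is a unique area-preserving diffeomorphism $f:(\Sigma,h)\to(\Sigma,h^{\star})$,
isotopic to the identity, whose graph is a minimal surface. Moreover
$f^{*}h^{\star}=h(b\,\cdot\,,b\,\cdot\,)$, where $b$ is positive and self-adjoint for $h$, and
\begin{equation}
\det b=1,\qquad (\nabla_{X}b)Y=(\nabla_{Y}b)X,\label{eq:codazzi}
\end{equation}
with $\nabla$ the Levi-Civita connection of $h$ (see Sec.~1.3 of \cite{BMS}). Minimal surfaces in
an analytic Riemannian manifold are analytic \cite{Morrey}, so $f$ and $b$ are real-analytic.

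Let $J$ be the rotation by $\pi/2$ for $h$. The operator $Jb$ has trace zero and determinant one,
so $(Jb)^{2}=-\Id$. The landslide flow \cite{BMS} is the loop of metrics
\begin{equation}
h_{\phi}=h\!\left(e^{\phi Jb}\,\cdot\,,e^{\phi Jb}\,\cdot\,\right),\qquad
e^{\phi Jb}=\cos\phi\;\Id+\sin\phi\;Jb.
\end{equation}
On $S=\Sigma\times\mathbb{R}$, for a constant $\Omega>0$, we take
\begin{equation}
\gamma=dz^{2}+\cosh^{2}\!z\;h,\qquad A|_{T\Sigma}=\Omega\,Jb,\qquad A\,\partial_{z}=0.
\label{eq:hypdata}
\end{equation}

\begin{thm}\label{thm:hyp}
Let Assumption~\ref{ass:eos} hold with $\beta\leq\alpha$, as it does for ordinary dust and for
effective dust. For any $h$, $h^{\star}$, $\Omega>0$ and $n_{0}>0$, the metric
\begin{equation}
ds^{2}=-dt^{2}+a(t)^{2}\left[dz^{2}+\cosh^{2}\!z\;h_{\Omega\chi(t)}\right],\label{eq:hypmetric}
\end{equation}
with $a^{3}=V$ given by Eq.~\eqref{eq:friedmann} and spin given by Eq.~\eqref{eq:B}, solves the
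Einstein-Cartan equations on $\mathbb{R}\times\Sigma\times\mathbb{R}$. It has the following
properties.
\begin{enumerate}
\item It is globally hyperbolic with non-compact Cauchy surfaces, all its geodesics and
autoparallels are complete, and its curvature is bounded.
\item Every slice before the bounce contains a closed trapped surface.
\item The spin and the shear are
\begin{equation}
\bar{s}=\frac{\Omega\,\tr b}{8\pi a^{3}},\qquad
\sigma_{ij}\sigma_{ij}=\frac{\Omega^{2}\left[(\tr b)^{2}-4\right]}{2a^{6}}.\label{eq:hypspin}
\end{equation}
The minimum of $\tr b$ is $2$, and its maximum can be made arbitrarily large by the choice of
$h^{\star}$.
\item If the fluid is massive and $h^{\star}$ is not isotopic to $h$, the metric has no non-zero
Killing vector on any open set.
\end{enumerate}
\end{thm}

\begin{proof}
We first check Assumption~\ref{ass:data}. The metric $\gamma$ is complete, $\tr A=0$ and
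$\tr A^{2}=-2\Omega^{2}$. Both $A$ and its derivative are bounded, because $\Sigma$ is compact and
$\tanh z$, $1/\cosh z$ are bounded.

Let $\varepsilon^{I}$, $I=1,2$, be an $h$-orthonormal coframe with connection forms
$\kappa^{I}{}_{L}$, and put $\varepsilon^{I}_{\phi}=\varepsilon^{I}\circ e^{\phi Jb}$. Since $J$
is parallel, Eq.~\eqref{eq:codazzi} gives
\[
d\varepsilon^{I}_{\phi}+\kappa^{I}{}_{L}\wedge\varepsilon^{L}_{\phi}=0,\qquad
\varepsilon^{1}_{\phi}\wedge\varepsilon^{2}_{\phi}=\varepsilon^{1}\wedge\varepsilon^{2}.
\]
So $h_{\phi}$ has the same connection forms and the same area form as $h$, and its curvature is
$-1$, as shown in \cite{BMS}. Therefore $\gamma_{\chi}=dz^{2}+\cosh^{2}\!z\;h_{\phi}$, with
$\phi=\Omega\chi$, has constant curvature $-1$.

In the coframe $(\cosh z\;\varepsilon^{I}_{\phi},\,dz)$, the connection forms of $\gamma_{\chi}$
are
\[
\varpi^{I}{}_{L}=\kappa^{I}{}_{L},\qquad
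\varpi^{I}{}_{3}=-\varpi^{3}{}_{I}=\sinh z\;\varepsilon^{I}_{\phi}.
\]
Apply the identity \eqref{eq:identity} to this family, with $\chi$ in place of $t$ and $A$ in
place of $B$. It gives $D_{i}A_{ij}=-(\partial_{\chi}\varpi^{i}{}_{j})(e_{i})$. For $j=1,2$ this
vanishes, because $\kappa$ does not depend on $\chi$ and $\varpi^{3}{}_{j}$ has no $dz$ component.
For $j=3$ it equals $-\Omega\tanh z\,\tr(Jb)=0$. So Assumption~\ref{ass:data} holds.

1. By Eq.~\eqref{eq:Q}, $Q=3\Omega^{2}+24\pi(\alpha-\beta)n_{0}^{2}>0$, and
Theorem~\ref{thm:main} applies.

2. The surface $z=0$ is closed and totally geodesic in each slice. Both of its null expansions
equal the trace of $K$ along it, which is $2\dot{a}/a$ because $\tr(Jb)=0$. This is negative for
$t<0$.

3. Let $b_{1}$ and $b_{2}=1/b_{1}$ be the eigenvalues of $b$. In an eigenbasis, $Jb$ has zero
diagonal and off-diagonal entries $-b_{2}$ and $b_{1}$, which gives Eq.~\eqref{eq:hypspin}. We
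have $\tr b\geq2$, with equality exactly where $b=\Id$. Equality must occur somewhere, since
otherwise $b$ would define a line field on $\Sigma$. On the other hand,
$f^{*}h^{\star}\leq(\tr b)^{2}h$. So $\max\tr b$ is at least the ratio of the $h^{\star}$-length to
the $h$-length of the closed geodesic in any given homotopy class. This ratio is unbounded as
$h^{\star}$ varies.

4. Now $b\not\equiv\Id$, so by analyticity $b\neq\Id$ on a dense open set. It suffices to work
near a point of this set. By Lemma~\ref{lem:killing}, a Killing vector is a field $X$ on $S$ which
preserves $\gamma$ and
\[
\partial_{\chi}\gamma_{\chi}|_{\chi=0}
=\Omega\cosh^{2}\!z\;h\big((Jb-bJ)\,\cdot\,,\cdot\,\big).
\]
The kernel of this tensor is spanned by the unit vector $\partial_{z}$. Hence $X$ preserves
$\partial_{z}$ and $dz$, so $X=\eta+c\,\partial_{z}$, with $c$ constant and $\eta$ a local field on
$\Sigma$. The Killing equation for $\gamma_{\chi}$ becomes
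\[
\mathcal{L}_{\eta}h_{\phi}+2c\tanh z\;h_{\phi}=0.
\]
Thus $c=0$, and $\eta$ preserves both $h_{0}=h$ and $h_{\pi/2}=f^{*}h^{\star}$.

Lift $\eta$ to the hyperbolic plane. It extends to a global Killing vector which, by analyticity,
preserves the lift of $f^{*}h^{\star}$ everywhere. The Killing vectors with this property form a
subspace of $\mathfrak{sl}(2,\mathbb{R})$ which is invariant under $\pi_{1}(\Sigma)$. The adjoint
action of a cocompact Fuchsian group is irreducible, by the Borel density theorem \cite{Borel}. So
the subspace is either zero or all of $\mathfrak{sl}(2,\mathbb{R})$. In the latter case
$f^{*}h^{\star}$ would be invariant under the rotations about every point, and $\det b=1$ would
force $b\equiv\Id$. Hence $\eta=0$.
\end{proof}

\begin{rem}
With $\alpha=\beta=\Lambda=0$ and $\rho=mn$, Theorem~\ref{thm:hyp} concerns pressureless matter in
the exact Weyssenhoff theory. In GR, such matter, a non-compact Cauchy surface and a closed trapped
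surface imply incompleteness \cite{Penrose}. The bounce is therefore due to spin alone. If
$\beta>\alpha$, Theorem~\ref{thm:main} shows that the metric \eqref{eq:hypmetric} is complete
precisely when $\Omega^{2}>8\pi(\beta-\alpha)n_{0}^{2}$.
\end{rem}

\begin{rem}
One may replace $\Sigma$ by the hyperbolic plane. Every quasi-symmetric homeomorphism of the circle
extends to a quasiconformal, area-preserving diffeomorphism of the hyperbolic plane with minimal
graph \cite{BS}. This gives a bounded solution $b$ of Eq.~\eqref{eq:codazzi}.
Assumption~\ref{ass:data} is verified as above, and we obtain complete solutions on
$\mathbb{R}^{4}$ which depend on a free function.
\end{rem}

\subsection{Space-times with flat slices}

For $k=0$ there is a simple sufficient condition. If the 1-forms
$\vartheta^{i}\circ e^{\chi A}$ are closed for every $\chi$, their connection forms vanish. Then
$\gamma_{\chi}$ is flat and, by Eq.~\eqref{eq:identity}, a trace-free $A$ has zero divergence.

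Consider a surface and a curve in Euclidean space,
\begin{equation}
Y(x,y)=\big(x,\,y,\,\psi(x,y)\big),\qquad Z(z)=\big(c_{1}(z),\,c_{2}(z),\,z\big),
\end{equation}
where $\psi$, $c_{1}$ and $c_{2}$ are smooth periodic functions satisfying
\begin{equation}
1-c_{1}'\,\partial_{x}\psi-c_{2}'\,\partial_{y}\psi>0.\label{eq:transverse}
\end{equation}
The left-hand side is the determinant of $\vartheta=dY+dZ$, which is therefore a coframe on the
three-torus. For a constant $\nu\neq0$, let $A=\mathrm{diag}(\nu,\nu,-2\nu)$ in the basis
$(\partial_{x},\partial_{y},\partial_{z})$. Then
\[
\vartheta\circ e^{\chi A}=e^{\nu\chi}dY+e^{-2\nu\chi}dZ
\]
is closed and $\tr A^{2}=6\nu^{2}$, so Assumption~\ref{ass:data} holds. With
$a_{1}=ae^{\nu\chi}$ and $a_{2}=ae^{-2\nu\chi}$, the metric is
\begin{equation}
ds^{2}=-dt^{2}+\left(a_{1}dx+a_{2}c_{1}'dz\right)^{2}+\left(a_{1}dy+a_{2}c_{2}'dz\right)^{2}
+\left(a_{2}dz+a_{1}d\psi\right)^{2}.\label{eq:flatmetric}
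\end{equation}

\begin{thm}\label{thm:flat}
Under Assumption~\ref{ass:eos} and condition \eqref{eq:transverse}, the metric
\eqref{eq:flatmetric}, with $a^{3}=V$ given by Eq.~\eqref{eq:friedmann} and spin given by
Eq.~\eqref{eq:B}, solves the Einstein-Cartan equations. It is geodesically complete, with bounded
curvature, if and only if
\begin{equation}
3\nu^{2}<8\pi(\alpha-\beta)n_{0}^{2}.\label{eq:flatcriterion}
\end{equation}
In that case, suppose that the fluid is massive, that no open subset of the surface $Y$ has a
non-zero Killing vector, and that the curve $Z$ contains no straight segment. Then the space-time
has no non-zero Killing vector on any open set.
\end{thm}

\begin{proof}
Here $Q=24\pi(\alpha-\beta)n_{0}^{2}-9\nu^{2}$, so the first two statements follow from
Theorem~\ref{thm:main}.

Let $\ell$ be the arc length of $Z$ and $\mathbf{t}=dZ/d\ell$. Then
\[
\gamma_{\chi}=e^{2\nu\chi}\,dY\cdot dY+2e^{-\nu\chi}\,(\mathbf{t}\cdot dY)\,d\ell
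+e^{-4\nu\chi}\,d\ell^{2}.
\]
By Lemma~\ref{lem:killing}, a Killing vector is a field $X$ on $S$ which preserves each of the three
terms. Invariance of the first says that the $x$ and $y$ components of $X$ do not depend on $\ell$
and form a Killing vector of the surface. They therefore vanish. Invariance of the third then gives
$X=c\,\partial_{\ell}$ with $c$ constant, and that of the second gives
$c\,(d\mathbf{t}/d\ell)\cdot dY=0$. If $c\neq0$, choose $\ell$ with $d\mathbf{t}/d\ell\neq0$. An open
piece of $Y$ then lies in a plane and has Killing vectors, contrary to the hypothesis.
\end{proof}

\begin{rem}
The eigenspaces of $A$ are the tangent plane of $Y$ and the line along $\mathbf{t}$. If $\Theta$ is
the angle between $\mathbf{t}$ and the normal to $Y$, Eq.~\eqref{eq:B} gives
\begin{equation}
\bar{s}=\frac{3|\nu|\tan\Theta}{8\pi a^{3}}.
\end{equation}
In this family the random spins drive the bounce, while the mean spin supports the inhomogeneity.
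Taking $\nu$ small, the mean spin per particle can be made as small as we wish.
\end{rem}

\section{Special cases\label{sec:special}}

\subsection{An elementary dust solution without Killing vectors}

Let $\rho_{*}=mn$ and $k=\Lambda=0$. For $Q>0$, Eq.~\eqref{eq:friedmann} integrates to
\begin{equation}
a^{3}=\frac{Q}{24\pi mn_{0}}+6\pi mn_{0}\,t^{2},\qquad
\chi=\frac{2}{\sqrt{Q}}\arctan\frac{12\pi mn_{0}\,t}{\sqrt{Q}}.\label{eq:dust}
\end{equation}
In Eq.~\eqref{eq:flatmetric}, choose
\begin{equation}
\psi=\psi_{1}\cos x+\psi_{2}\cos y,\qquad c_{1}=\delta\sin z,\qquad c_{2}=0,
\end{equation}
with $0<\psi_{1}<\psi_{2}$ and $0<\delta<1/\psi_{1}$. Condition \eqref{eq:transverse} holds for any
size of $\psi_{2}$, and $Z$ has no straight segment. The Gaussian curvature of $Y$ is
\[
\mathcal{K}=\frac{\psi_{1}\psi_{2}\cos x\cos y}
{\left(1+\psi_{1}^{2}\sin^{2}x+\psi_{2}^{2}\sin^{2}y\right)^{2}}
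=\psi_{1}\psi_{2}-q_{1}x^{2}-q_{2}y^{2}+\dots,\qquad
q_{I}=\psi_{1}\psi_{2}\left(\tfrac{1}{2}+2\psi_{I}^{2}\right).
\]
Hence
\[
d\mathcal{K}\wedge d|\nabla\mathcal{K}|^{2}
=\left[16q_{1}q_{2}(q_{1}-q_{2})\,xy+\dots\right]dx\wedge dy.
\]
This analytic form is non-zero on a dense set. A Killing vector of $Y$ annihilates both
$\mathcal{K}$ and $|\nabla\mathcal{K}|^{2}$, so it vanishes. By Theorem~\ref{thm:flat}, whenever
\eqref{eq:flatcriterion} holds we have a complete space-time with no local Killing vectors, written
entirely in elementary functions.

\subsection{Friedmann-Lema\^{i}tre-Robertson-Walker and Bianchi $I$ space-times}

For $h^{\star}=h$ we have $b=\Id$, and Eq.~\eqref{eq:hypmetric} is locally the open
Friedmann-Lema\^{i}tre-Robertson-Walker metric, with the spins aligned along $z$. For dust with
$\alpha=\beta=\Lambda=0$,
\begin{equation}
\dot{a}^{2}=1+\frac{8\pi mn_{0}}{3a}-\frac{\Omega^{2}}{3a^{4}}.
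\end{equation}
This is the open version of the Kopczy\'nski-Trautman equation, Eq.~(33) of \cite{Trautman06}. By
Theorem~\ref{thm:hyp}, the same scale factor serves for every $h^{\star}$. Similarly, for
$\psi=c_{1}=c_{2}=0$, Eq.~\eqref{eq:flatmetric} is the locally rotationally symmetric Bianchi $I$
metric with an unpolarized source.

The flat Kopczy\'nski-Trautman model also has inhomogeneous deformations on the three-torus. Put
$\zeta=x+iy$, let $c(z)$ be a smooth periodic complex function, and take
$\vartheta=(d\zeta+dc,\,dz)$. Let $A$ act as multiplication by $i\Omega$ on the $\zeta$-plane, with
$A\,\partial_{z}=0$. Then $\vartheta\circ e^{\chi A}$ is closed and $\tr A^{2}=-2\Omega^{2}$. For
$\beta\leq\alpha$, Theorem~\ref{thm:main} gives the complete solutions
\begin{equation}
ds^{2}=-dt^{2}+a^{2}\left(\left|e^{i\Omega\chi}d\zeta+c'(z)\,dz\right|^{2}+dz^{2}\right).
\label{eq:twokilling}
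\end{equation}
These need no random spins, but they retain the Killing vectors $\partial_{x}$ and $\partial_{y}$.

\subsection{The Raychaudhuri equation}

The $00$ component of Eq.~\eqref{eq:einstein} is
\begin{equation}
\dot{\theta}+\tfrac{1}{3}\theta^{2}+\sigma_{ij}\sigma_{ij}-32\pi^{2}\bar{s}^{2}
=-4\pi(\mu+3P)+\Lambda.
\end{equation}
Since shear and spin both scale as $a^{-3}$, one might expect a large enough shear to spoil the
bounce, as it does in Bianchi $I$ models. In an inhomogeneous space-time, however, the constraint
\eqref{eq:mom} ties their gradients together. For the solutions of Theorem~\ref{thm:hyp},
Eq.~\eqref{eq:hypspin} gives
\begin{equation}
\sigma_{ij}\sigma_{ij}-32\pi^{2}\bar{s}^{2}=-\frac{2\Omega^{2}\det b}{a^{6}}
=-\frac{2\Omega^{2}}{a^{6}}.
\end{equation}
Wherever the shear is large, the spin is larger still. All the flow lines feel the same repulsion and
bounce at the same time, so no shell crossing occurs.

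\section{Concluding remarks\label{sec:conclusion}}

We have shown that intrinsic spin can carry a collapsing fluid through a regular bounce in a
space-time with trapped surfaces and no Killing vectors. The density is real, positive and bounded at
all times, the fluid obeys the dominant energy condition, and no geodesic ends. Compared with
\cite{LMZ}, the exclusion of singular solutions is replaced by the existence of complete ones, the
restriction to effective dust is removed, and the condition for avoiding the singularity is necessary
as well as sufficient within our class. Table~\ref{tab:summary} collects the solutions.

The results have limits. Our metrics are not of Szekeres type. Although the shear, the spin, the
effective density and the curvature vary in space, the particle density is uniform on each slice. The
inhomogeneous solutions need a non-zero mean spin, so they do not settle the completely unpolarized
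case for equations of state other than effective dust. Finally, they are exact solutions of a special
form, and we make no claim about their stability under general perturbations. It would be interesting
to know whether complete solutions exist with an inhomogeneous particle density, or with compact
slices, no random spins and no local Killing vectors.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Metric} & \textbf{Slices} & \textbf{Free data} & \textbf{Complete if and only if} &
\textbf{Local Killing vectors}\\
\hline
\eqref{eq:hypmetric} & $\Sigma\times\mathbb{R}$ & $h,\ h^{\star},\ \Omega$ &
$\Omega^{2}>8\pi(\beta-\alpha)n_{0}^{2}$ & none\\
\hline
\eqref{eq:flatmetric} & $T^{3}$ & $\psi(x,y),\ c_{1}(z),\ c_{2}(z),\ \nu$ &
$3\nu^{2}<8\pi(\alpha-\beta)n_{0}^{2}$ & none\\
\hline
\eqref{eq:twokilling} & $T^{3}$ & $c(z),\ \Omega$ &
$\Omega^{2}>8\pi(\beta-\alpha)n_{0}^{2}$ & at least two\\
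\hline
\end{tabular}
\caption{\label{tab:summary}The inhomogeneous solutions obtained in this article. The absence of
Killing vectors holds under the hypotheses of Theorems~\ref{thm:hyp} and \ref{thm:flat}. When the
inequality fails, a curvature singularity is reached in finite proper time.}
\end{table}

\appendix

\section{Killing vectors are tangent to the slices\label{app:killing}}

Here we prove Lemma~\ref{lem:killing}. Let $\xi=N\partial_{t}+X$, with $X$ tangent to the slices, be
a Killing vector on the product of a time interval and an open subset of $S$. In comoving
coordinates, the Killing equations are
\begin{equation}
\dot{N}=0,\qquad \dot{X}^{i}=g_{t}^{ij}\,\partial_{j}N,\qquad
N\dot{g}_{t}+\mathcal{L}_{X}g_{t}=0.\label{eq:killing}
\end{equation}
The trace of the last one is $N\theta+\operatorname{div}X=0$. Since $\tr A=0$, the volume form of
$g_{t}$ is $V(t)$ times that of $\gamma$, so the divergence operator does not depend on time.
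Differentiating in $t$ and using the first two equations, we obtain
\begin{equation}
-a^{2}\dot{\theta}\,N=\Delta_{\gamma_{\chi}}N.\label{eq:lapse}
\end{equation}

Fix a point of $S$. The right-hand side is then an entire function $G(\chi)$, because $e^{\chi A}$ and
its spatial derivatives are entire in $\chi$. As $\rho_{*}$ is analytic, $a$ and $\chi$ are analytic
in $t$. So Eq.~\eqref{eq:lapse}, viewed as an identity between functions of $t$, extends to all
$t\in\mathbb{R}$. Differentiating $\theta^{2}=U/V^{2}$, we can write it as
\begin{equation}
\left[-3k+12\pi a^{2}(\rho_{*}+p_{*})-\frac{Q}{a^{4}}\right]N=G(\chi).\label{eq:asymptotic}
\end{equation}

Now let $t\to\infty$, so that $a\to\infty$. For a massive fluid, $a^{2}(\rho_{*}+p_{*})$ lies between
two positive multiples of $1/a$. Also $U\geq cV$ for large $V$, so that
\[
\chi_{\infty}-\chi=\int_{V}^{\infty}\frac{dV'}{V'\sqrt{U(V')}}=O\!\left(a^{-3/2}\right).
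\]
The limit of Eq.~\eqref{eq:asymptotic} gives $G(\chi_{\infty})=-3kN$. Subtracting it, we find
\[
a^{2}(\rho_{*}+p_{*})\,N=O\!\left(a^{-3/2}\right),
\]
which is possible only if $N=0$.

By Eq.~\eqref{eq:killing}, $X$ is then independent of time and $\mathcal{L}_{X}\gamma_{\chi}=0$ for
$\chi$ in an interval. This expression is analytic in $\chi$, so it vanishes for every
$\chi\in\mathbb{R}$. \hfill$\square$

\end{document}
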